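# Sharp Exchange Law for a Discrete Nonlinear Schrödinger Breather in a Thermal Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much norm a tall breather of the discrete nonlinear Schrödinger lattice exchanges with a thermal bath. For a breather of frequency $\Omega$ brought smoothly into full contact with the bath, the mean square exchange is $e^{-(1+o(1))\Lambda}$. At infinite temperature, which is the equilibrium background of the non-Gibbsian regime, $\Lambda=2\sqrt{\mu\Omega\ln\Omega}$, with $1/\mu$ the norm density. This holds for contacts lasting up to $e^{o(\Lambda)}$. At inverse temperature $\beta>0$ we find $\Lambda=(3\beta/2)^{1/3}(\Omega\ln\Omega)^{2/3}$ for short contacts. The same exponents govern the power spectrum of the bath and the diffusion rate of a weakly linked breather. Upper and lower bounds match, including the constant, in every dimension and uniformly in the system size. The exchange is thus much larger than the exponential law suggested by simulations. It is carried by a high harmonic of a second, much smaller breather created by a rare fluctuation.

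## I. INTRODUCTION

Rasmussen, Aubry, Bishop and Tsironis [1] observed that in the non-Gibbsian regime of the discrete nonlinear Schrödinger (DNLS) lattice, energy collects in a decreasing number of very long lived breathers. A breather inserted into a thermalized bath showed no measurable gain of energy. They attributed the slow evolution to rare events in which a second breather forms beside the first.

The equilibrium picture is now well developed: above the infinite temperature line, the excess energy sits in one breather on an infinite temperature background [2–4]. The dynamics is less well understood. Iubini et al. [5] found numerically that the diffusion coefficient of a breather falls exponentially with its norm. They also saw resonances when a neighbor rotates at $1/2$ or $1/3$ of the breather frequency, and left open which process dominates for tall breathers. Politi, Politi and Iubini [6] computed the first orders of an adiabatic invariant in a model with one-way coupling, and again measured an exponential law.

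The rigorous results known to us are one-sided stability estimates, for finite-energy perturbations of a breather [7] or for weakly coupled thermal chains [8,9]. Two-sided stretched exponential bounds have recently been proved for a Brownian substitute of the dynamics [10]. They concern the dependence on system size.

Here we find the exact exponent of the exchange for the Hamiltonian dynamics, with no smallness assumption on the bath. The smooth contact we use is modeled on the molecular collision problem of Jeans, Landau and Teller [11,12]. From that problem we also take the idea of balancing a Boltzmann weight against an exponentially small transfer. Continuation of an adiabatic problem to complex time is classical [13]. The new ingredient is a lower bound that survives all orders in the coupling of a nonintegrable lattice. It comes from isolating one exactly computable harmonic.

Section II states the results, Sec. III proves them, and Sec. IV summarizes what is and is not established.

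## II. RESULTS ON THE EXCHANGE

We consider
$$
i\dot\psi_n+\sum_{l\sim n}\psi_l+|\psi_n|^2\psi_n=0 \tag{1}
$$
on a periodic box in $\mathbb Z^d$ of side at least 3. The nonlinear coefficient of [1] has been scaled to one. An isolated site rotates at a frequency equal to its norm $I_n=|\psi_n|^2$. The total norm $\mathcal N=\sum I_n$ and the energy $E=\frac12\sum I_n^2+2\sum_{\rm bonds}\mathrm{Re}\,\bar\psi_n\psi_l$ are conserved.

The breather occupies site 0, and the other sites form the bath. Site 1 is a neighbor of 0, and site 2 is a bath neighbor of 1. We write $|n|$ for the lattice distance to 0 and $\xi_n=\sum_{l\sim n}\psi_l$.

Initially the bonds of site 0 are off, and $\psi_0=\sqrt\omega\,e^{i\phi}$ with $\phi$ uniform. The bath has the distribution $\propto e^{-\beta E-\mu\mathcal N}$, with $\mu>0$ if $\beta=0$. Put $(p,\kappa)=(1,\mu)$ if $\beta=0$ and $(p,\kappa)=(2,\beta/2)$ if $\beta>0$. For a large reference frequency $\Omega$ define
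$$
m=\left[\frac{2\Omega\ln\Omega}{p(p+1)\kappa}\right]^{1/(p+1)},\qquad
\Lambda=(p+1)\kappa m^p=\begin{cases}2\sqrt{\mu\Omega\ln\Omega},&\beta=0,\\[2pt] (3\beta/2)^{1/3}(\Omega\ln\Omega)^{2/3},&\beta>0.\end{cases} \tag{2}
$$

The bare norm $I_0$ oscillates reversibly while the breather is coupled. To measure the net exchange, we switch its bonds on and off smoothly. Let
$$
r(s)=\int_{-\infty}^s e^{-\cosh s'}ds'\Big/\int_{-\infty}^\infty e^{-\cosh s'}ds',\qquad \ell=\ln^2\Omega,\qquad T_0=\ell/m .
$$
Let $r_\ell$ equal $r$ on $[-\ell,\ell]$, zero to the left, and one to the right. For $T\in[T_0,2T_0]$, $D\ge0$ and $0<\lambda\le1$, the bonds of site 0 are given the strength
$$
\gamma_D(t)=\lambda\left[r_\ell(t/T-\ell)-r_\ell\big((t-D)/T-3\ell\big)\right]. \tag{3}
$$
Each ramp covers many breather periods. Between the ramps the strength is $\lambda$ for a time $D$. For $\lambda=1$ the system then obeys exactly Eq. (1).

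Let $\Delta_D$ be the final value of $I_0$ minus its initial value. We write $\mathbb E_\omega$ for the expectation at fixed $\omega$ and $T$. The brackets $\langle\cdot\rangle$ include in addition uniform averages over $\omega\in[\Omega,2\Omega]$ and $T\in[T_0,2T_0]$. All limits are for $\Omega\to\infty$ at fixed $d,\beta,\mu$, and are uniform in the box size, $\lambda$ and $D$.

**Theorem 1 (long contacts).** *Let $\beta=0$ and $\lambda=1$. Then*
$$
\langle\min(\Delta_D^2,1)\rangle\le(1+D)^2e^{-(1-o(1))\Lambda}\qquad(D\ge0), \tag{4}
$$
$$
\frac1D\int_0^D\langle\min(\Delta_s^2,1)\rangle\,ds\ge e^{-(1+o(1))\Lambda}\qquad(D\ge1). \tag{5}
$$
*Suppose instead that $\omega\ge\Omega$ is drawn with density $\propto e^{-\mu(\omega-2\Omega)_+}$. Then the mean of $\Delta_s$ is nonpositive for every $s$. Its average over $T$ and $s\in[0,D]$ is at most $-e^{-(1+o(1))\Lambda}$ for $D\ge1$.*

The exponents in (4) and (5) agree for all durations $1\le D\le e^{o(\Lambda)}$. The last statement proves, for this bath, the observation of [1] that a breather does not pump from a thermalized background. It also shows that the breather evaporates.

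The next theorem covers all temperatures and identifies the mechanism. Let $M$ be the largest initial bath norm in the ball $|n|\le\Omega$, and put $\epsilon=\ln^{-5}\Omega$.

**Theorem 2 (short contacts).** *Let $\beta\ge0$, and fix $\delta>0$.*

*(a) Uniformly in $\omega\in[\Omega-1,3\Omega]$, $T\in[T_0,2T_0]$ and $D\in[0,T]$,*
$$
\mathbb E_\omega\Delta_D^2\le\lambda^2e^{-(1-o(1))\Lambda}.
$$
*Configurations with $|M/m-1|>\delta$ contribute at most $\lambda^2e^{-(1+c_\delta)\Lambda}$ for large $\Omega$, with $c_\delta>0$.*

*(b) With both contacts started from the same initial state,*
$$
\langle(\Delta_T-\Delta_0)^2\rangle=\lambda^2e^{-(1+o(1))\Lambda}.
$$
*The same holds if we keep only the configurations in which $m\le I_1\le(1+\delta)m$ and all other bath norms in the ball are at most $\epsilon m$.*

So the exchange requires a second breather of frequency $m$, and one on the adjacent site produces the full exponent. The resonant harmonic has order about $\Omega/m$, which diverges. The low resonances and dimers seen in [5] are asymptotically negligible.

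Our last result involves no ramp. Define the power spectrum $S$ of the isolated bath by $\mathbb E\,\xi_0(t)\bar\xi_0(0)=\int e^{i\nu t}S(d\nu)$. Couple the breather with constant strength $\lambda$ for a time $t$, and let $\Delta$ be the change of $I_0$.

**Theorem 3 (weak links).** *For $\beta\ge0$,*
$$
\lim_{t\to\infty}\lim_{\lambda\to0}\frac{\mathbb E_\omega\Delta^2}{\lambda^2t}\,d\omega=\Gamma(d\omega):=4\pi\omega\,S(d\omega)
$$
*against continuous test functions of compact support in $\omega>0$. For every fixed $\delta>0$,*
$$
-\ln S([\Omega,\infty))\sim-\ln\Gamma([\Omega,(1+\delta)\Omega])\sim\Lambda. \tag{6}
$$

In particular, the power-law tail measured in [6] for a thermostatted chain is absent from the spectrum of the isolated bath.

## III. DERIVATION IN TERMS OF BREATHER DYNAMICS

A second breather of norm $M$ has probability about $e^{-\kappa M^p}$. We shall show that it transfers an amount about $m^{-\Omega/M}$. Put
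$$
k=\frac{\Omega\ln m}{m},\qquad\text{so that}\qquad \kappa m^p\sim\frac{2k}p,\qquad\Lambda\sim2k+\frac{2k}p. \tag{7}
$$
For $M=ym$, the contribution to the mean square then has exponent $2k(1/y+y^p/p)$. This is smallest at $y=1$, where it is asymptotic to $\Lambda$.

Subsections A and B prove the upper bound, C and D prove the lower bound, and E and F deduce Theorems 1 and 3. Note that $\ln\Omega\ll k\ll\Omega$. Constants $C,c$ are independent of $\Omega$ and of the box.

### A. LARGE FLUCTUATIONS OF THE BATH

For every $\theta<\kappa$,
$$
\mathbb P(I_n>y)\le C_\theta e^{-\theta y^p}. \tag{8}
$$
This is immediate for $\beta=0$. For $\beta>0$, condition on the other sites. Jensen's inequality bounds the normalization from below by its value at $\xi_n=0$, so
$$
\mathbb E\big[e^{\theta I_n^2}\,\big|\,\xi_n\big]\le Ce^{C|\xi_n|^{4/3}}\le C'\exp\Big(\frac\theta{4d}\sum_{l\sim n}I_l^2\Big).
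$$
By Hölder's inequality, the finite number $Q=\max_n\mathbb Ee^{\theta I_n^2}$ satisfies $Q\le C'Q^{1/2}$. This gives (8).

Consequently, with probability tending to one, all bath sites in the ball other than 1 and 2 have norm at most $\epsilon m$. Given such a configuration, and for $1\le y\le2$, the conditional density of $(\psi_1,\psi_2)$ on $\{I_1\le ym,\ I_2\le\epsilon m\}$ is at least
$$
\exp[-\kappa(ym)^p-o(k)]. \tag{9}
$$
Indeed, $I_2^p=o(k)$. For $\beta>0$, the hopping terms, the $\mu$ terms and the logarithm of the normalization are at most $O(m)=o(k)$.

For $D\le T$ the contact is over by the time $t_*=5\ell T$, and $mt_*\le10\ln^4\Omega$. Define the *truncated system* by keeping only the ball $|n|\le\Omega$ and replacing $r_\ell$ by the entire function $r$. Let $\tilde\Delta_D$ be its change of $I_0$ over $[0,t_*]$. In the strip $|\mathrm{Im}\,s|\le1$ we have $|e^{-\cosh s}|\le e^{-\frac12\cosh\mathrm{Re}\,s}$. Hence, in this strip, $r$ is within $e^{-2\Omega^2}$ of its limits once $|\mathrm{Re}\,s|\ge\ell$.

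**Lemma 1.** *Let $\omega\le3\Omega$ and $D\le T$. There is an event $\mathcal G$, with $\mathbb P(\mathcal G^c)\le Ce^{-c\Omega}$, on which $|\Delta_D-\tilde\Delta_D|\le\lambda e^{-\Omega}$ and $|\Delta_D|\le C\lambda\Omega$. Moreover $\mathbb E_\omega[\Delta_D^2;\mathcal G^c]\le C\lambda^2e^{-c\Omega}$.*

*Proof.* Put $K_n=\sum_le^{-|l-n|}I_l$. The current through a bond is bounded by the sum of its two norms, so $|\dot K_n|\le CK_n$ in both systems. Let $\mathcal G$ be the event that $K_n(0)\le4\Omega$ for all $|n|\le\Omega+1$. Convexity of the exponential and (8) give the probability bound.

On $\mathcal G$, both solutions have $I_n\le C\Omega$ in this region for $t\le t_*<1$. Therefore $Z=\sum_{|n|\le\Omega}\Omega^{-|n|}|\psi_n-\tilde\psi_n|$ obeys
$$
\dot Z\le C\Omega Z+\Omega^{C-\Omega},
$$
where the last term covers the boundary of the ball and the change of ramp. Thus $Z\le e^{-2\Omega}$. Now use
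$$
\Delta_D=-2\int\gamma_D\,\mathrm{Im}(\bar\psi_0\xi_0)\,dt. \tag{10}
$$
This gives the comparison, and also $|\Delta_D|\le C\lambda K_0(0)$ for every configuration. The Cauchy–Schwarz inequality gives the last claim. ∎

### B. DECOUPLING OF A TALL BREATHER

We complexify the truncated system. Replace $(\psi,\bar\psi)$ by independent variables $(u,v)$, and multiply all bonds by a complex number $J$:
$$
-i\dot u_n=u_nv_nu_n+J\sum_l\gamma_{nl}u_l,\qquad i\dot v_n=u_nv_nv_n+J\sum_l\gamma_{nl}v_l. \tag{11}
$$
Here $\gamma_{nl}=1$ on bath bonds. On the bonds of site 0, which we call links, it is (3) with $r$ in place of $r_\ell$. The data at site 0 are $u_0=\sqrt\omega e^{i\phi}$ and $v_0=\sqrt\omega e^{-i\phi}$.

**Lemma 2.** *Let $D\le T$, $\omega\in[\Omega/2,3\Omega]$, $M\in[m/3,3m]$ and $|J|\le4$. Suppose the bath data satisfy $|u_n|,|v_n|\le\sqrt M$, and that each $I_n=u_nv_n$ lies within $1/t_*$ of $[0,M]$. Then for real $\phi$ the solution exists on $[0,t_*]$, and*
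$$
|\tilde\Delta_D|\le\lambda\exp\left[-(1-o(1))\,\omega\,\frac{\ln m}M\right]. \tag{12}
$$

*Proof.* Allow complex $\lambda$ with $|\lambda|\le1$. Define $\tau$ by
$$
e^{M\tau}=W:=m/\ln^{10}\Omega,
$$
so that $\tau\sim\ln m/M$ and $\tau\le T_0$. For complex $\phi$ with $|\mathrm{Im}\,\phi|\le\omega\tau$, put $y=-\mathrm{Im}\,\phi/\omega$. We integrate (11) along the path
$$
0\to iy\to t_*+iy\to t_*,
$$
whose length is at most $2t_*$.

In this proof $I_n$ denotes the initial value. Put $\vartheta_0=\omega t+\phi$, and $\vartheta_n=I_nt$ in the bath. Write $u_n=e^{i\vartheta_n}U_n$, $v_n=e^{-i\vartheta_n}V_n$ and $z_n=U_nV_n-I_n$. With $g_{nl}=J\gamma_{nl}e^{i(\vartheta_l-\vartheta_n)}$,
$$
-i\dot U_n=z_nU_n+\sum_lg_{nl}U_l,\qquad i\dot V_n=z_nV_n+\sum_lg_{ln}V_l,
$$
$$
-i\dot z_n=\sum_l(g_{nl}U_lV_n-g_{ln}U_nV_l).
$$

On the horizontal side $\vartheta_0$ is real. On the vertical sides the link strength is below $e^{-\Omega^2}$. Hence $|g_{nl}|\le CW$ along the whole path. For a link, the primitive of $g_{nl}$ along the path is $O(W/\Omega)$. This follows by one integration by parts, since $|\omega-I_l|\ge\Omega/4$ and $\int|\dot\gamma_{nl}|\,|dt|\le C$.

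Let $B=1/(t_*\ln\Omega)$. Assume, up to some point of the path, that

- $|z_n|\le B$ for all $n$;
- $|U_0|,|V_0|\le2\sqrt\omega$;
- $|U_n|,|V_n|\le2\sqrt M$ in the bath.

Then $U_0$ and $V_0$ have total variation at most $Ct_*(B\sqrt\Omega+W\sqrt m)=o(\sqrt\Omega)$. In the bath, $|\dot U_n|,|\dot V_n|\le C(B\sqrt m+W\sqrt\Omega)$. Integrating the link terms by parts, we obtain for bath sites
$$
|U_n-U_n(0)|\le Ct_*(B+W)\sqrt m+CW/\sqrt\Omega=o(\sqrt m),
$$
and likewise for $V_n$. In the same way, for all sites,
$$
|z_n|\le Ct_*Wm+C\frac W\Omega\left(\sqrt{m\Omega}+t_*W\Omega\right)=o(B),
$$
because $Wmt_*^2=O(\ln^{-2}\Omega)$ and $Wt_*=O(\ln^{-6}\Omega)$. The assumed bounds are strictly improved, so they hold on the whole path.

Small deformations of the path do not change the endpoint. Thus $U_n(t_*)$ and $V_n(t_*)$ are holomorphic and $2\pi$-periodic in the strip $|\mathrm{Im}\,\phi|<\omega\tau$, where they are $O(\sqrt\Omega)$. By their Fourier series, for real $\phi$ they differ from their $\phi$-means by $O(\sqrt\Omega e^{-\omega\tau})$. Their $\phi$-derivatives obey the same bound.

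It remains to control the $\phi$-mean of $\tilde\Delta_D$. The system (11) is Hamiltonian, so it conserves $\oint\sum_nv_n\,du_n$ around the loop $0\le\phi\le2\pi$. Comparing the times $0$ and $t_*$ gives
$$
2\pi i\omega=\int_0^{2\pi}\Big(iU_0V_0+\sum_nV_n\partial_\phi U_n\Big)d\phi .
$$
The ball has $O(\Omega^d)$ sites, so $|\tilde\Delta_D|\le\Omega^Ce^{-\omega\tau}$. Finally, $\tilde\Delta_D$ is holomorphic in $\lambda$ and vanishes at $\lambda=0$. The Schwarz lemma supplies the factor $\lambda$. ∎

*Proof of Theorem 2(a).* We work on $\mathcal G$, by Lemma 1.

- If $M\le m/3$, Lemma 2 gives $\Delta_D^2\le\lambda^2e^{-(6-o(1))k}$.
- The event $M\ge3m$ has probability at most $e^{-(6-o(1))k}$ by (8), and there $|\Delta_D|\le C\lambda\Omega$.

Both contributions are negligible, since $\Lambda\le(4+o(1))k$. Divide the remaining range of $y=M/m$ into finitely many short intervals. By (8) and (12), each contributes at most
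$$
\lambda^2\exp[-2k(1/y+y^p/p)],
$$
up to an error in the exponent that is an arbitrarily small multiple of $k$. The function $1/y+y^p/p$ has its unique minimum at $y=1$. Both claims follow from (7). ∎

### C. HARMONICS OF THE SECOND BREATHER

Keep only one directed hopping term between sites 1 and 2. With primes denoting derivatives in $s=it$, and $I_n=u_nv_n$, the reduced system is
$$
u_1'=I_1u_1,\quad v_1'=-I_1v_1-Jv_2,\quad u_2'=I_2u_2+Ju_1,\quad v_2'=-I_2v_2. \tag{13}
$$
Take $I_1(0)=x$ and $u_2(0)=0$. The quantity $Y=-Ju_1v_2$ obeys $I_1'=-I_2'=Y$ and $Y'=(I_1-I_2)Y$. Hence $y=I_1-x$ solves the Riccati equation
$$
y'=Y(0)+xy+y^2 .
$$
Put $\sigma=xs$, $q=Y(0)/x^2$ and $y=-G'/G$. Then $G_{\sigma\sigma}-G_\sigma+qG=0$, and
$$
u_1=u_1(0)\frac{e^\sigma}G,\qquad G=\frac{(1-b)e^{b\sigma}-be^{(1-b)\sigma}}{1-2b}, \tag{14}
$$
where $b=q+O(q^2)$ solves $b(1-b)=q$.

Write $1/G=\sum_jR_j(\sigma)q^j$. For $|q|\le c/(1+|\sigma|+|e^\sigma|)$ we have $|G-1|\le1/2$. Cauchy's estimate gives
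$$
|R_j(\sigma)|\le2\,[C(1+|\sigma|+|e^\sigma|)]^j. \tag{15}
$$

This bound is essentially attained when $\mathrm{Re}\,\sigma=\ln m$ and $|\sigma|\le C\ln^4\Omega$. For such $\sigma$, set $q=\alpha e^{-\sigma}$. Then $G=1-\alpha+o(1)$ uniformly in $|\alpha|\le3$. So $G$ has exactly one zero $\alpha_0=1+o(1)$ in $|\alpha|\le2$, and the coefficient of $\alpha^j$ in $1/G$ is $(1+o(1))\alpha_0^{-j-1}+O(2^{-j})$. Therefore, as $j$ and $\Omega$ tend to infinity,
$$
|R_j(\sigma)|=m^je^{o(j)}. \tag{16}
$$

Now fix $\eta\in(0,1/10)$, and put $j=\lceil(1+\eta)\Omega/m\rceil$. Then $j\ln m\sim(1+\eta)k$, so factors $(\ln\Omega)^{O(j)}$ are $e^{o(k)}$. The link strengths for $D=T$ and $D=0$ differ by $\lambda\chi$, where
$$
\chi(t)=r(t/T-3\ell)-r(t/T-3\ell-1).
$$
Define
$$
A(\omega)=\int_{\mathbb R}\chi(t)\,e^{-i\omega t}e^{ixt}R_j(ixt)\,dt .
$$
By (15) and the double exponential decay of $\chi$, restricting this integral to $[0,t_*]$ changes it by at most $e^{-\Omega}$.

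**Lemma 3.** *For each $x\in[m,(1+\eta)m]$ and $T\in[T_0,2T_0]$ there is a set $\mathcal R(x,T)$ of frequencies, of measure at least $e^{-o(k)}$, on which $\omega=jx+o(\Omega)$ and $|A(\omega)|\ge e^{-o(k)}$. The estimates are uniform in $x$ and $T$.*

*Proof.* Let $\tau_1=\ln m/x$. Integrating along $\mathrm{Im}\,t=0$ and along $\mathrm{Im}\,t=-2\tau_1$, and using (15), gives
$$
|A(\omega)|\le e^{o(k)}\min\{1,\,e^{-2\tau_1(\omega-jx)}\}. \tag{17}
$$
Apply Fourier inversion at the point $t=(3\ell+\frac12)T-i\tau_1$. There $\chi\to r(\frac12)-r(-\frac12)>0$, and (16) applies. Since $m^j=e^{jx\tau_1}$, we get
$$
\int|A(\omega)|\,e^{\tau_1(\omega-jx)}d\omega\ge e^{-o(k)}.
$$
By (17), the integrand is at most $e^{o(k)}e^{-\tau_1|\omega-jx|}$. Also $\tau_1\Omega$ is of order $k$. So half of the integral comes from a window $|\omega-jx|=o(\Omega)$, and the integral of $|A|$ over that window is at least $e^{-o(k)}$. Take for $\mathcal R$ the part of the window where $|A|$ exceeds half its mean. Since $|A|\le e^{o(k)}$, this set has measure at least $e^{-o(k)}$. ∎

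### D. THE TWO-FREQUENCY RESONANCE ON THE FULL LATTICE

We now show that the rest of the dynamics cannot cancel this harmonic. Put $X=\tilde\Delta_T-\tilde\Delta_0$. Choose
$$
x\in[m,(1+\eta)m],\qquad T\in[\tfrac32T_0,2T_0],\qquad\omega\in\mathcal R(x,T).
$$
Choose bath amplitudes with $|\psi_2|^2\in[\epsilon m/2,\epsilon m]$, and $|\psi_n|^2\le\epsilon m$ at the remaining sites $n\ne1$ of the ball. Let $\theta_2$ be the phase of $\psi_2$.

For complex $|\zeta|\le2$, solve (11) with
$$
J=\zeta^2,\qquad (u_1,v_1)=\sqrt x\,(e^{i\theta_1},e^{-i\theta_1}),\qquad (u_n,v_n)=\zeta\,(\psi_n,\bar\psi_n)\quad(n\ne0,1).
$$
Let $f(\zeta)$ be the Fourier coefficient of $e^{i[-\phi+(j+1)\theta_1-j\theta_2]}$ in $X$. Lemma 2 applies with $M=x$, because $4\epsilon m\le1/t_*$. Hence $f$ is holomorphic. Since $\omega=jx+o(\Omega)$,
$$
|f(\zeta)|\le\lambda m^{-j}e^{o(k)}\qquad(|\zeta|\le2). \tag{18}
$$

**The leading coefficient.** Temporarily give each term $u_lv_n$ of the Hamiltonian its own parameter $J_{nl}$. Rotating the initial phases by angles $\theta_n$ has the same effect on $X$ as replacing $J_{nl}$ by $J_{nl}e^{i(\theta_l-\theta_n)}$. A monomial in the $J_{nl}$ that contributes to our Fourier coefficient must therefore contain at least $j+1$ factors of the form $J_{n1}$. The only such monomial of degree $j+1$ is $J_{01}J_{21}^j$.

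Its coefficient is obtained from
$$
i\lambda J_{01}\int_0^{t_*}\chi\,v_0u_1\,dt,
$$
with $v_0$ rotating freely and $u_1$ solving (13). Moreover, the Fourier coefficient is divisible by $v_2(0)^j$ to all orders, by its dependence on $\theta_2$. Thus
$$
f(\zeta)=\zeta^{3j+2}F(\zeta)
$$
with $F$ holomorphic. At $\zeta=0$ we may put $u_2(0)=0$ in (13). Then (14) and Lemma 3 give
$$
|F(0)|=\lambda\sqrt\omega\,x^{(j+1)/2}|\psi_2|^jx^{-2j}\,\big|A(\omega)+O(e^{-\Omega})\big|\ge\lambda m^{-j}e^{-o(k)}. \tag{19}
$$
By the maximum principle, $F$ also obeys (18). So $|F(0)|$ is within a factor $e^{o(k)}$ of $\sup|F|$.

**Passage to real $\zeta$ near 1.** We use the two-constants theorem [14]. Suppose a holomorphic function is bounded by $B_1$ in a disc and by $B_2\le B_1$ on a segment inside it. Then it is bounded by $B_1^{1-\theta}B_2^\theta$ on any compact subset, where $\theta>0$ depends only on the geometry.

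Apply this to $\int_1^\zeta F$ and the segment $[\sqrt{1-\eta},1]$. Cauchy's estimate on $|\zeta|=1/2$ gives
$$
|F(0)|\le C\,(\sup|F|)^{1-\theta}\Big(\int_{\sqrt{1-\eta}}^1|F|\,d\zeta\Big)^\theta .
$$
The factor $\zeta^{3j+2}$ costs only $e^{O(j)}=e^{o(k)}$. With (18) and (19) we obtain
$$
\int_{1-\eta}^1|f(\sqrt w)|^2dw\ge\lambda^2m^{-2j}e^{-o(k)}. \tag{20}
$$

**Return to the physical lattice.** For real $\zeta=\sqrt w$, our solution equals $\sqrt w\,\psi(wt)$, where $\psi$ solves the truncated system with $J=1$. This physical solution has

- breather norm $\omega/w\in[(1+\eta/2)\Omega,\frac32\Omega]$;
- ramp time $wT\in[T_0,2T_0]$;
- $I_1=x/w\in[m,(1+3\eta)m]$;
- the original amplitudes $\psi_n$ at the other bath sites.

By Bessel's inequality, the phase average of its $X^2$ is at least $|f(\sqrt w)|^2$.

Integrate (20) over $x$, $T$, $\omega\in\mathcal R(x,T)$ and the admissible amplitudes $\psi_n$. At fixed $w$, change variables to $(x/w,wT,\omega/w)$, with Jacobian $1/w$, and use the density bound (9). Let $\mathcal A$ be the event that $\omega$ and $I_1$ lie in the intervals just listed and all other bath norms in the ball are at most $\epsilon m$. We find
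$$
\langle X^2\mathbf 1_{\mathcal A}\rangle\ge\lambda^2\exp\big[-\kappa(1+3\eta)^pm^p-2j\ln m-o(k)\big].
$$
On $\mathcal A$, Lemma 2 makes $\tilde\Delta_0$ and $\tilde\Delta_T$ both $o(\lambda)$. Lemma 1 and (7) then give
$$
\langle(\Delta_T-\Delta_0)^2\mathbf 1_{\mathcal A\cap\mathcal G}\rangle\ge\lambda^2e^{-(1+C\eta+o(1))\Lambda}. \tag{21}
$$
Since $\eta$ is arbitrarily small, this and part (a) prove Theorem 2(b). ∎

### E. LONG CONTACTS AND EVAPORATION

Let $\beta=0$ and $\lambda=1$, and fix $T$. Give all sites, including site 0, the Gaussian distribution $\propto e^{-\mu\mathcal N}$. Conditioning on the initial norm $I_0=\omega$ recovers $\mathbb E_\omega$. This distribution is invariant for any real time-dependent bond strengths, because volume and norm are conserved.

Let $O_D=I_0+\Delta_D$ be the outgoing norm. It has two properties.

1. The process $D\mapsto O_D$ is stationary. Indeed, $O_D$ is obtained by a fixed up-ramp, the measure-preserving flow (1) for a time $D$, and a fixed down-ramp.
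2. The pair $(I_0,O_D)$ is exchangeable. The protocol (3) is symmetric in time, and time reversal combined with complex conjugation preserves both the equation and the distribution.

Let $g'(\omega)=e^{\mu\omega/2}\mathbf 1_{[\omega_1,\omega_2]}(\omega)$, and put
$$
\varrho(Y,Z)=\|g(Y)-g(Z)\|_{L^2},\qquad h_D(\omega)=\mathbb E_\omega\min(\Delta_D^2,1).
$$
Then
$$
c\int_{\omega_1+1}^{\omega_2-1}h_D\,d\omega\le\varrho(I_0,O_D)^2\le C\int_{\omega_1}^\infty h_D\,e^{-\mu(\omega-\omega_2)_+}d\omega. \tag{22}
$$
The left inequality follows directly from the density $\mu e^{-\mu\omega}$ of $I_0$. For the right one, exchangeability lets us restrict to $O_D<I_0=\omega$ at the price of a factor 2. There $g(\omega)-g(O_D)$ vanishes if $\omega<\omega_1$, and is otherwise at most $Ce^{\mu\min(\omega,\omega_2)/2}\min(|\Delta_D|,1)$.

*Proof of (4).* Take $[\omega_1,\omega_2]=[\Omega-1,2\Omega+1]$. For $s\le T$, Theorem 2(a) and (22) give
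$$
\varrho(I_0,O_s)\le e^{-(1-o(1))\Lambda/2},
$$
the range $\omega>3\Omega$ being negligible. Hence $\varrho(O_0,O_s)$ is at most twice this bound. Stationarity and the triangle inequality give
$$
\varrho(I_0,O_D)\le(3+2D/T)\,e^{-(1-o(1))\Lambda/2}.
$$
Since $1/T\le\Omega$, the left side of (22) yields (4).

*Proof of (5).* Take $[\omega_1,\omega_2]=[\Omega,1.9\,\Omega]$. On $\mathcal A\cap\mathcal G$, both $O_0$ and $O_T$ lie within 1 of $\omega$. So (21) shows that the $T$-average of $\varrho(O_0,O_T)^2$ is at least $e^{-(1+o(1))\Lambda}$. For every $s\ge0$,
$$
\varrho(O_0,O_T)=\varrho(O_s,O_{s+T})\le\varrho(I_0,O_s)+\varrho(I_0,O_{s+T}).
$$
Square this and average over $s\in[0,D-T]$. For $D\ge1$,
$$
\varrho(O_0,O_T)^2\le\frac8D\int_0^D\varrho(I_0,O_s)^2ds. \tag{23}
$$
By (22), the integrand is at most $C\int_\Omega^{2\Omega}h_s\,d\omega+Ce^{-\mu\Omega/10}$. This proves (5).

*The mean exchange.* Keep the last choice of $g$. The function $f_*(\omega)=e^{\mu\min(\omega,2\Omega)}\mathbf 1_{\omega\ge\Omega}$ is nondecreasing, and $df_*\ge\mu g'^2d\omega$. Exchangeability and the Cauchy–Schwarz inequality give
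$$
\mathbb E[f_*(I_0)\Delta_s]=-\tfrac12\mathbb E\big[(f_*(O_s)-f_*(I_0))(O_s-I_0)\big]\le-\tfrac\mu2\,\varrho(I_0,O_s)^2 .
$$
Weighting by $f_*$ produces the distribution of $\omega$ stated in the theorem, with a normalization of order $\Omega$. Equation (23) completes the proof of Theorem 1. ∎

### F. WEAK LINKS AND THE SPECTRUM OF THE BATH

Let the link strength be $\lambda\chi(t)$, for any bounded real $\chi$ of compact support. In (10), $\Delta/\lambda$ is dominated by a multiple of $K_0(0)$. As $\lambda\to0$, it converges to the same integral evaluated on the uncoupled motion. Averaging over $\phi$ gives
$$
\lim_{\lambda\to0}\lambda^{-2}\,\mathbb E_\omega\Delta^2=2\omega\int|\hat\chi(\omega-\nu)|^2S(d\nu), \tag{24}
$$
where $\hat\chi(\nu)=\int\chi e^{-i\nu t}dt$. For $\chi=\mathbf 1_{[0,t]}$, the kernel $|\hat\chi|^2/2\pi t$ is the Fejér approximate identity. This proves the formula for $\Gamma$.

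Equation (24) also holds for $\Delta_T-\Delta_0$, with $\chi=(\gamma_T-\gamma_0)/\lambda$. This function is nonnegative, has integral $T$, and is supported in $[0,t_*]$. Hence $|\hat\chi(\nu)|\ge T/2$ for $|\nu|\le1$. Theorem 2(a) gives
$$
S([\omega-1,\omega+1])\le e^{-(1-o(1))\Lambda}\qquad(\Omega\le\omega\le2\Omega).
$$
Summing over unit intervals and then over dyadic ranges gives the upper bound on $S([\Omega,\infty))$.

For the lower bound, replace $r_\ell$ by $r$ and shift the contour. This gives
$$
|\hat\chi(\nu)|\le Ce^{-T|\nu|}+e^{-\Omega^2}.
$$
The total mass of $S$ is bounded by (8), and $\Omega T_0\gg\Lambda$. So for $\omega\ge\Omega$, the frequencies $\nu<(1-\eta)\Omega$ make a negligible contribution to (24). Theorem 2(b), which is uniform in $\lambda$, then implies
$$
S([(1-\eta)\Omega,\infty))\ge e^{-(1+o(1))\Lambda(\Omega)}.
$$
Since $\Lambda(y\Omega)/\Lambda(\Omega)\to y^{p/(p+1)}$, letting $\eta\to0$ gives the first relation in (6). The same limit shows that the tail beyond $(1+\delta)\Omega$ is negligible, which gives the second. ∎

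## IV. SUMMARY

We have obtained the exact exponent, Eq. (2), of the exchange between a tall DNLS breather and a thermal bath. In the infinite temperature background the breather is stable for contacts of length up to $e^{(1/2-o(1))\Lambda}$, and on average it loses norm. The exchange is dominated by a two-frequency configuration, in line with the role given to such states in [1]. The second breather has frequency of order $(\Omega\ln\Omega)^{1/2}$ at infinite temperature and $(\Omega\ln\Omega)^{1/3}$ at finite temperature, and acts through a high harmonic. The exponential laws fitted in [5,6] are therefore not the asymptotic form of the net exchange studied here, or of the weak-link diffusion rate.

The results have three limitations. First, the lower bounds are averaged over the breather frequency and, at finite coupling, over the ramp time. Second, long contacts at full coupling are treated only at infinite temperature. Third, linear growth of the variance in time is proved only in the weak-link limit. We therefore obtain no upper bound on the lifetime at full coupling, and no coarsening law for a population of breathers.
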